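# Double-ended eertrees from a deque of inclusion-maximal palindromes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang and Zhu showed that the palindromic tree (eertree) of a string can be maintained under insertions and deletions at both ends in worst-case $O(\log\sigma)$ time and space per operation. We give a short, self-contained proof. The palindromic occurrences that lie in no other palindromic occurrence form a deque, and an update changes at most three of its entries, all at one end. Ordinary reference counting then decides when a node must be deleted.

## 1. The theorem

Strings are over an ordered alphabet of size $\sigma\ge2$. The *eertree* of a string $s$ has one node for each distinct nonempty palindromic substring of $s$. It also has two roots: the empty string $\varepsilon$, and a formal string $\bot$ of length $-1$, with $c\bot c=c$ for every letter $c$. We identify nodes with their strings.

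For a nonempty palindrome $t=cuc$, put $\operatorname{core}(t)=u$. Let $\operatorname{link}(t)$ be the longest proper palindromic suffix of $t$, possibly $\varepsilon$. For each such node, the eertree has the edge $\operatorname{next}(u,c)=t$ and a suffix link from $t$ to $\operatorname{link}(t)$. Both roots link to $\bot$.

As in [WYZ], the model is the unit-cost word RAM, and the space of an operation is the number of new words it uses.

**Theorem** ([WYZ], Theorem 1.1 with its refinement in Section 5.2.3). *The eertree of an initially empty string can be maintained online within the following worst-case bounds.*

- *Adding a letter at either end (push) takes $O(\log\sigma)$ time and space.*
- *Removing a letter at either end (pop) takes $O(1)$ time and space.*
- *In $O(1)$ time one can count the distinct palindromic substrings, find the longest palindromic prefix or suffix, and decide whether it occurs only once.*

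### Previous work

Rubinchik and Shur [RS] introduced the eertree. Their *direct links* support pushes and pops at one end in worst-case $O(\log\sigma)$ time. Mieno et al. [M+] treated a sliding window, and Shibata et al. [S+] treated tries under leaf updates.

Wang, Yang and Zhu [WYZ] proved the theorem using *surfaces*, the palindromic occurrences that are neither a prefix nor a suffix of another one. Surfaces can be nested, and they are stored in two arrays indexed by position. Their update rules take eight lemmas, some of them mirror images or restatements, and rest on a three-case reflection argument. Uniqueness is tested with two counters per node, justified by three further lemmas.

There are also two sources in competitive programming. Kulkov [K] gave a different implementation, as reported in [WYZ]. As I recall it, Weng's report [W] treats updates at both ends using essentially the same notion as surfaces. I could not consult either, so the comparison below is with [WYZ], the only complete proof available to me.

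### What is new

The contribution is a simpler data structure and proof.

1. We keep only the palindromic occurrences that are maximal under inclusion. They are never nested, so a single list, touched only at its ends, replaces the two arrays. One lemma gives all four updates (Lemma 1). Its proof only asks whether or not an interval starts at a given position.
2. The uniqueness test becomes "the reference count is 1" (Lemma 2). The counter is a literal count of pointers, as in garbage collection [C], so maintaining it needs no combinatorial argument.

Like [WYZ], we use the insertion step of [RS]. We prove it in full as Lemma 3. The only tools taken without proof are balanced search trees and path copying [DSST].

## 2. Blocks

We use one property of palindromes, which follows by reversal:

> (∗) The palindromic prefixes of a palindrome are the same strings as its palindromic suffixes.

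Write $s=s[l..r]$. Positions are integers and are never renumbered, so a push at the front decreases $l$. A *palindromic interval* is a nonempty interval $[i,j]\subseteq[l,r]$ whose *label* $s[i..j]$ is a palindrome.

A **block** is a palindromic interval that is contained in no other palindromic interval. For example, $abcba$ has three surfaces but only one block.

Every palindromic interval lies in a block. No block contains another, so the blocks can be listed with both their left ends and their right ends strictly increasing. Call this list $B(s)$.

If $s$ is nonempty, position $r$ lies in a block, so the last block ends at $r$. By maximality, **the last block is the longest palindromic suffix**. Likewise, the first block is the longest palindromic prefix.

To *offer* an interval to a list is to append it if it is nonempty and ends strictly after every interval in the list. Otherwise nothing happens. When right ends increase along the list, only the last entry has to be examined.

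**Lemma 1.** *Let $T=[i,r]$ be the last block of a nonempty string $s$, let $t$ be its label, and let $s^-=s[l..r-1]$. Then $B(s^-)$ is obtained from $B(s)$ by removing $T$ and then offering, in this order, the possibly empty intervals*
$$H=[\,i,\ i+|\operatorname{link}(t)|-1\,],\qquad C=[\,i+1,\ r-1\,].$$
*Conversely, $B(s)$ is obtained from $B(s^-)$ by removing the blocks that start at or after $i$, of which there are at most two, and appending $T$.*

*Proof.* By (∗), $H$ is the longest proper palindromic prefix of $T$. Let $F$ be the list $B(s)$ with $T$ replaced by those of $H,C$ that are nonempty. All members of $F$ are palindromic intervals of $s^-$.

Every palindromic interval of $s^-$ lies in a block of $s$. If that block is $T$, the interval either starts at $i$ and lies in $H$, or starts later and lies in $C$. So every palindromic interval of $s^-$ lies in a member of $F$. Hence the blocks of $s^-$ are exactly the inclusion-maximal members of $F$.

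Left ends increase strictly along $F$. A member is therefore maximal exactly when it ends strictly after all earlier members. The members inherited from $B(s)$ pass this test, and offering applies it to $H$ and $C$.

For the converse, the inherited members start before $i$, while $H$ and $C$ do not. ∎

*Example.* The string $s[1..7]=abaaaba$ is a single block. A pop at the back replaces it by $[1,3]=aba$ and $[2,6]=baaab$. A second pop removes $[2,6]$, rejects $H=[2,2]$ and accepts $C=[3,5]=aaa$.

For a non-root node $t$, define
$$\operatorname{ref}(t)=\#\{\text{blocks labelled }t\}+\#\{v:\operatorname{core}(v)=t\}+\#\{v:\operatorname{link}(v)=t\},$$
where $v$ ranges over the non-root nodes.

**Lemma 2.** *The label $t$ of a block occurs only once in $s$ if and only if $\operatorname{ref}(t)=1$.*

*Proof.* The first term of $\operatorname{ref}(t)$ counts the occurrences of $t$ that are blocks, and it is at least 1. So it suffices to show that $t$ has an occurrence that is not a block if and only if $t$ is the core or link of some node.

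If $t$ is the core or link of $v$, any occurrence of $v$ properly contains an occurrence of $t$, which is then not a block.

Conversely, suppose some occurrence of $t$ is not a block. Then $t$ is a proper substring of some node. Let $v$ be a shortest such node. If $t$ is a prefix or suffix of $v$, it is a substring of $\operatorname{link}(v)$ by (∗). Otherwise it is a substring of $\operatorname{core}(v)$. Both are nodes shorter than $v$, so by the choice of $v$, the one containing $t$ equals $t$. ∎

## 3. The standard insertion step

Let $v$ be a palindrome, possibly empty, and let $c$ be a letter. The *direct link* $D_v(c)$ is the longest palindrome $x$, possibly empty, such that $cx$ is a suffix of $v$. If there is none, $D_v(c)=\bot$. In particular, $D_\varepsilon(c)=\bot$ for all $c$.

Part (a) below is from [DJP], and parts (b)–(d) are from [RS].

**Lemma 3.** *Let $v$ and $t$ be the longest palindromic suffixes of $s$ and $sc$, respectively, and let $w=\operatorname{link}(t)$.*

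- *(a) Every palindromic substring of $sc$ other than $t$ occurs in $s$.*
- *(b) We have $t=cuc$, where $u=v$ if $cv$ is a suffix of $s$, and $u=D_v(c)$ otherwise.*
- *(c) If $u=\bot$, then $w=\varepsilon$. Otherwise $w=c\,D_u(c)\,c$.*
- *(d) Let $a$ be the letter for which $aw$ is a suffix of $t$. Then $D_t(a)=w$, and $D_t(b)=D_w(b)$ for all $b\ne a$.*

*Proof.* (a) A palindromic substring of $sc$ occurs in $s$ or is a suffix of $t$. By (∗), a proper palindromic suffix of $t$ is also a proper prefix of $t$, so it occurs in $s$.

(b) For any string $y$, the nonempty palindromic suffixes of $yc$ are $c$ and the strings $cxc$, where $x$ is a palindrome and $cx$ is a suffix of $y$. Take $y=s$. Every candidate $x$ is a suffix of $v$. For $x$ shorter than $v$, the string $cx$ is a suffix of $s$ exactly when it is a suffix of $v$.

(c) If $u=\bot$, then $t$ is a single letter. Otherwise $w$ is the longest palindromic suffix of $uc$. Apply the description in (b) with $y=u$.

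(d) The longest proper palindromic suffix of $t$ is $w$, and it is preceded by $a$. The others are the proper palindromic suffixes of $w$, and each is preceded by the same letter in $t$ as in $w$. ∎

## 4. Proof of the theorem

### What is stored

- The letters $s[l..r]$, in an array indexed by position. This can be two ordinary arrays, for the positive and the nonpositive positions.
- A doubly linked list $B$ holding $B(s)$. Each entry is an interval with a pointer to its label.
- For each node $v$: its length, core, link, counter $\operatorname{ref}(v)$, and dictionaries for $\operatorname{next}(v,\cdot)$ and $D_v$, where these are defined. A key missing from $D_v$ has value $\bot$.
- The number of nodes.

Initially $l=1$, $r=0$, the list $B$ is empty, and only the roots exist. The roots are never deleted.

The counters are updated implicitly in the code. Creating or removing an entry of $B$ adds or subtracts 1 at its label. Creating or deleting a node does the same at its core and at its link. Counters at the roots are ignored.

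### Updates

```
push_back(c)
 1  v ← label of the last entry of B  (ε if B is empty)
 2  if r−|v| ≥ l and s[r−|v|] = c  then u ← v  else u ← D_v(c)
 3  r ← r+1;  s[r] ← c
 4  if next(u,c) is undefined then
 5      if u = ⊥  then w ← ε  else w ← next(D_u(c), c)
 6      create a node t with length |u|+2, core u, link w, ref 0
 7      D_t ← D_w with the value at s[r−|w|] set to w
 8      next(u,c) ← t
 9  t ← next(u,c);  i ← r−|t|+1
10  while B is nonempty and its last entry starts at or after i: remove it
11  append ([i,r], t) to B

pop_back()                                        (s nonempty)
 1  remove the last entry ([i,r], t) from B
 2  offer ([i, i+|link(t)|−1], link(t)) to B
 3  offer ([i+1, r−1], core(t)) to B
 4  if ref(t) = 0 then delete t and the next-edge into it
 5  r ← r−1
```

Reversing $s$ mirrors its blocks and leaves every node and every field of a node unchanged. So the stored structure, with positions and $B$ read in the opposite direction, is also a valid structure for the reversed string. The front operations are the same two procedures run in that direction.

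### Correctness

We show that each update turns a correct structure into a correct structure. The length, core, link and direct links of a node depend only on its palindrome, so they never need updating. These pointers lead to roots or to substrings of the node, so they never lead to a deleted node.

*Push.* Line 1 finds the longest palindromic suffix of $s$. By Lemma 3(b), line 2 finds the core of the longest palindromic suffix $t$ of $sc$. By Lemma 3(a), $t$ is the only node that can be missing. In particular, its link already exists. If $t$ is missing, lines 5–8 create it correctly by Lemma 3(c) and (d). Lines 10–11 produce $B(sc)$ by the converse part of Lemma 1, applied to $sc$.

*Pop.* Lines 1–3 produce $B(s^-)$ by Lemma 1. By Lemma 3(a), only $t$ can cease to occur, and it does so exactly when it occurs only once in $s$. By Lemma 2, this holds exactly when $\operatorname{ref}(t)=1$ before the pop. Line 1 lowers $\operatorname{ref}(t)$ by one. Lines 2–3 do not change it, because they offer shorter labels. So line 4 deletes $t$ exactly when it should.

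After either operation, the list and the nodes are correct. The counters count the pointers in them, so they are correct too.

### Queries

The number of distinct nonempty palindromic substrings is the number of nodes minus two. For nonempty $s$, the longest palindromic prefix and suffix are the labels of the first and last entries of $B$. By Lemma 2, each occurs only once exactly when its counter is 1. All of this takes $O(1)$ time.

### Cost

Each dictionary is an AVL tree with at most $\sigma$ keys, so a search or insertion takes worst-case $O(\log\sigma)$ time. Line 7 of the push uses path copying. It copies the $O(\log\sigma)$ cells involved in the search and rebalancing, and shares all other cells with $D_w$, which stays intact. The loop in line 10 runs at most twice, by Lemma 1. A push thus makes $O(1)$ dictionary operations and $O(1)$ other steps, and takes $O(\log\sigma)$ time and space.

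A pop touches a dictionary only to remove the edge into $t$. The next-dictionaries are ordinary mutable trees, in which rotations do not move cells in memory. Each node keeps the address of the cell that points to it. To remove the edge, we mark that cell's value as undefined and leave its key in place for later reuse. The tree still has at most $\sigma$ keys and needs no rebalancing. A pop therefore takes $O(1)$ time and space. ∎

## 5. Supplement: uniqueness of an arbitrary node

The applications in [WYZ] also test whether an arbitrary node occurs only once. The proof above does not need this test, but their two counters can be added at $O(1)$ cost per update. Here is a short justification.

For a nonempty palindrome $v$, let $\operatorname{occ}(v)$ be its number of occurrences in $s$. Store at each non-root node
$$k(v)=\#\{\text{nodes }x:\operatorname{link}(x)=v\},\qquad d(v)=\operatorname{occ}(v)-\sum_{x:\,\operatorname{link}(x)=v}\operatorname{occ}(x).$$
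Both are zero if $v$ does not occur, and $k$ is again a count of pointers.

Consider an update at either end, and let $t$ be the longest palindrome at that end of the longer of the two strings. By (∗), the update changes $\operatorname{occ}$ exactly at the nonempty members of the chain $t,\operatorname{link}(t),\operatorname{link}^2(t),\dots$. The change is $+1$ for a push and $-1$ for a pop. These changes cancel in $d(v)$ for every $v\ne t$, so only $d(t)$ changes, by the same $\pm1$.

If $k(v)>0$, then $v$ is both a proper prefix and a proper suffix of some node, so it occurs at least twice. If $k(v)=0$, then $\operatorname{occ}(v)=d(v)$. Hence $v$ occurs only once exactly when $k(v)=0$ and $d(v)=1$.

## References

- **[C]** G. E. Collins. A method for overlapping and erasure of lists. *Communications of the ACM* 3 (1960), 655–657.
- **[DJP]** X. Droubay, J. Justin, G. Pirillo. Episturmian words and some constructions of de Luca and Rauzy. *Theoretical Computer Science* 255 (2001), 539–553.
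- **[DSST]** J. R. Driscoll, N. Sarnak, D. D. Sleator, R. E. Tarjan. Making data structures persistent. *Journal of Computer and System Sciences* 38 (1989), 86–124.
- **[K]** O. Kulkov. An implementation of the double-ended palindromic tree, 2024. As cited in [WYZ], Section 1.5.
- **[M+]** T. Mieno, K. Watanabe, Y. Nakashima, S. Inenaga, H. Bannai, M. Takeda. Palindromic trees for a sliding window and its applications. *Information Processing Letters* 173 (2022). arXiv:2006.02134.
- **[RS]** M. Rubinchik, A. M. Shur. EERTREE: An efficient data structure for processing palindromes in strings. *European Journal of Combinatorics* 68 (2018), 249–265. arXiv:1506.04862.
- **[S+]** H. Shibata, M. Funakoshi, T. Mieno, M. Ishihata, Y. Nakashima, S. Inenaga, H. Bannai, M. Takeda. Online computation of palindromes and suffix trees on tries. arXiv:2601.16485, 2026.
- **[W]** Weng Wentao. Palindromic trees and their applications (in Chinese). Papers of the Chinese IOI national team candidates, 2017. Cited from memory.
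- **[WYZ]** Q. Wang, M. Yang, X. Zhu. Double-ended palindromic trees in linear time. arXiv:2210.02292.
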